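\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\calD{{\mathcal D}}
\def\calR{{\mathcal R}}
\def\one{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Strichartz estimates for large magnetic potentials]
{A short proof of Strichartz and smoothing estimates for Schr\"odinger
operators with large magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz and smoothing estimates of
Erdo\u{g}an, Goldberg and Schlag for
\[H=-\Delta+i(A\cdot\nabla+\nabla\cdot A)+V\]
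in $\R^n$, $n\ge3$, where $A$ and $V$ are large and have almost critical
decay. The argument needs no regularity of $A$, and it includes the endpoint
Strichartz estimate. Everything is deduced from one inequality at real
energies,
\[\|u\|_{X_\lambda}^2\le C\|u\|_2\,\|(H-\lambda^2)u\|_2,\qquad \lambda>0,\]
in which $X_\lambda$ is a weighted $H^1$ space. Away from zero energy this
inequality comes from a radial integration by parts. Near zero it follows
from the free case by scaling and compactness. No resolvent kernels,
fractional commutator bounds, or theorems on embedded eigenvalues are used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the evolution generated on $L^2(\R^n)$,
$n\ge3$, by
\begin{equation}\label{eq:H}
H=-\Delta+i(A\cdot\nabla+\nabla\cdot A)+V=H_0+L,\qquad H_0=-\Delta.
\end{equation}
The potentials are real and bounded, and $H$ is the self-adjoint operator
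with form domain $H^1$ determined by
\[
(Lu,v)=\int_{\R^n} \big[\,iA\cdot(\bar v\nabla u-u\nabla\bar v)
+Vu\bar v\,\big]\,dx .
\]
We say that zero is neither an eigenvalue nor a resonance if
\begin{equation}\label{eq:zero}
u\in\dot H^1(\R^n)\ \text{ and }\ Hu=0\quad\Longrightarrow\quad u=0,
\end{equation}
where $\dot H^1$ is the completion of $C_c^\infty$ under $\|\nabla u\|_2$.
In \cite{EGS} this assumption is phrased in two ways, through the resolvent
and through solutions in weighted $L^2$ spaces. Each of them implies
\eqref{eq:zero}, see Lemma~\ref{lem:zero}.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $A$ and $V$ be real-valued and measurable with
\begin{equation}\label{eq:decay}
|A(x)|+\la x\ra|V(x)|\les\la x\ra^{-1-\eps}
\end{equation}
for some $\eps>0$. Assume \eqref{eq:zero}, and let $P_c$ be the projection
onto the continuous subspace of $H$. Then
\begin{equation}\label{eq:strich}
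\|e^{itH}P_cf\|_{L^q_tL^p_x}\les\|f\|_2,\qquad
\frac2q+\frac np=\frac n2,\quad 2\le p\le\frac{2n}{n-2},
\end{equation}
and for every $\sigma>\frac12$
\begin{equation}\label{eq:smooth}
\big\|\la x\ra^{-\sigma}|\nabla|^{\frac12}e^{itH}P_cf\big\|_{L^2_{t,x}}
+\big\|\la x\ra^{-2\sigma}\la\nabla\ra^{\frac12}e^{itH}P_cf\big\|_{L^2_{t,x}}
\les\|f\|_2 .
\end{equation}
\end{theorem}

This contains the main theorem of Erdo\u{g}an, Goldberg and Schlag
\cite[Theorem~1.1]{EGS}. There $p<\frac{2n}{n-2}$, and it is assumed in
addition that $A$ is continuous and that
$\la x\ra^{1+\eps'}A\in\dot W^{\frac12,2n}$. Goldberg \cite{Gol} removed the
last condition for continuous $A$ with an extra half power of decay.
D'Ancona \cite{Dan} reached the endpoint, keeping the half derivative and
imposing bounds on $\operatorname{div}A$ and on the tangential magnetic
field. See \cite{MMT} for operators with variable principal part. We have
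not seen Theorem~\ref{thm:main} stated under \eqref{eq:decay} and
\eqref{eq:zero} alone, but our main purpose is to simplify the proof.

Following Rodnianski and Schlag \cite{RS}, the argument of \cite{EGS} writes
$L$ as a sum of products of operators of order $\frac12$ and shows that the
factors are smooth in the sense of Kato \cite{Kato}. The resolvent is
estimated at high energies by an angular decomposition of the Born series,
at intermediate energies by the theorems of \cite{IS} and \cite{KT}, and at
low energies by a study of the free kernel. The first two of these steps
have since been replaced by Carleman estimates, due to Vodev \cite{Vod} at
high energies (see also \cite{MPS}) and to Larra\'in-Hubach, Shapiro and
Vodev \cite{LSV} at all energies away from zero. The shortest proof that we
can assemble from the literature thus combines \cite{LSV} with the rest of
\cite{EGS}: the factorization of $L$, the weighted fractional commutator
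bounds behind it, and the low energy analysis.

We do not factor $L$. Instead, we attach to each energy $\lambda^2>0$ a norm
with one full derivative in which $L$ is bounded as a form. Since
\eqref{eq:smooth} weakens as $\sigma$ grows, we may fix
\[
2\sigma=1+\theta,\qquad 0<\theta<\min(\eps,\tfrac14).
\]
Let $X_\lambda$ be the Hilbert space of all $u\in H^1_{\rm loc}$ for which
\[
\|u\|_{X_\lambda}^2=\|\mu_\lambda\nabla u\|_2^2+\lambda^2\|\mu_\lambda u\|_2^2
<\infty,\qquad
\mu_\lambda(x)=\begin{cases}
\la\lambda x\ra^{-\sigma},&\lambda\le1,\\
\lambda^{-\frac12}\la x\ra^{-\sigma},&\lambda\ge1,
\end{cases}
\]
and let $X_\lambda^*\subset H^{-1}$ be its dual under the $L^2$ pairing.

\begin{theorem}\label{thm:stat}
Let $H$ be as in Theorem~\ref{thm:main}. If $\lambda>0$, $u\in H^1$, and
$(H-\lambda^2)u=f+F$ with $f\in L^2$ and $F\in X_\lambda^*$, then
\begin{equation}\label{eq:stat}
\|u\|_{X_\lambda}^2\le C\big(\|u\|_2\|f\|_2+\|F\|_{X_\lambda^*}^2\big),
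\end{equation}
with $C$ independent of $\lambda$.
\end{theorem}

This formulation saves work in three places. First, a dyadic decomposition
in the spectrum of $H$ leads from \eqref{eq:stat} to Theorem~\ref{thm:main}
without moving any derivative across $A$. Second, the spaces $X_\lambda$
with $\lambda\le1$ are dilates of $X_1$ and tend to $\dot H^1$ as
$\lambda\to0$, so low energies require no new estimate for the Laplacian.
Third, the Carleman estimate behind \eqref{eq:stat} has to be proved only at
real energies, and only for $u$ itself. A single mollification then recovers
$\nabla u$ and accommodates the term $\nabla\cdot(Au)$.

\begin{remark}
Theorem~\ref{thm:stat} excludes positive eigenvalues. It also gives the
limiting absorption bound
\[
\sup_{\lambda>0,\ \eta\ne0}
\|(H-\lambda^2-i\eta)^{-1}\|_{X_\lambda^*\to X_\lambda}<\infty .
\]
Indeed, for $u=(H-\lambda^2-i\eta)^{-1}F$ take $f=i\eta u$ and note that
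$|\eta|\|u\|_2^2\le|(F,u)|$.
\end{remark}

\begin{remark}
Several of the ideas used below are borrowed. Proposition~\ref{prop:carl} is
a variant of the Carleman estimates in \cite[Section~2]{LSV}, and the use of
such an estimate in $H^{-1}$ to absorb a bounded $A$ goes back to
\cite{Vod}. Our proof differs in the choice of phase, and in using a
mollifier in place of bounds on conjugated resolvents. The radial energy
functional is that of Cardoso and Vodev \cite{CV} and Datchev \cite{Dat},
and our $w$ is a rescaling of Datchev's weight. That time frequency can
replace space frequency when $A$ is rough is Goldberg's observation
\cite{Gol}. Local smoothing norms that are flat on $|x|\le\lambda^{-1}$
appear in \cite{MMT}, and compactness arguments at zero energy in
\cite{Gol,MMT}. Lemma~\ref{lem:IK} is a frequency localized case of an
estimate of Ionescu and Kenig \cite{IK}, which was applied to magnetic
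operators in \cite{DFVV,Dan}. We prove all that we need from these sources.
\end{remark}

Section~\ref{sec:setup} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:stat}. Section~\ref{sec:carl} contains the Carleman
estimate. Theorem~\ref{thm:stat} is proved in Section~\ref{sec:high} for
energies away from zero and in Section~\ref{sec:low} for the remaining ones.
The appendix gives the proof of Lemma~\ref{lem:IK}. Apart from textbook
analysis, the only result taken for granted is the free Strichartz estimate
\begin{equation}\label{eq:free}
\|e^{itH_0}f\|_{L^q_tL^p_x}\les\|f\|_2
\end{equation}
for $(q,p)$ as in \eqref{eq:strich}, see \cite{KeelTao}. Its endpoint case is
used only for the endpoint case of \eqref{eq:strich}.

\section{The reduction to fixed energy}\label{sec:setup}

In this section we assume Theorem~\ref{thm:stat}. All constants are uniform
in $\lambda>0$. Write $\mu=\mu_\lambda$ and $\nu=\lambda+\la x\ra^{-1}$.

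\begin{lemma}\label{lem:X}
One has
\begin{gather}
\la x\ra^{-2\sigma}\le\mu^2\nu,\qquad
\|\nabla(\mu u)\|_2+\|\mu\nu u\|_2\les\|u\|_{X_\lambda},\label{eq:hardy}\\
\|L\|_{X_\lambda\to X_\lambda^*}\les
\sup_x\,\la x\ra^{2\sigma}\big(|A(x)|+\la x\ra|V(x)|\big).\label{eq:L}
\end{gather}
\end{lemma}

\begin{proof}
The pointwise bound is clear for $\lambda\ge1$. For $\lambda\le1$ we have
$\nu\ge\la\lambda x\ra/\la x\ra$, so that
$\mu^2\nu\ge\la\lambda x\ra^{-\theta}\la x\ra^{-1}\ge\la x\ra^{-2\sigma}$.
The second bound follows from $|\nabla\mu|\le\lambda\mu$ and Hardy's
inequality $\||x|^{-1}v\|_2\le\frac2{n-2}\|\nabla v\|_2$ for $v=\mu u$.
Finally, if $N$ is the supremum in \eqref{eq:L}, then $|A|\le N\mu^2\nu$ and
$|V|\le N\mu^2\nu^2$. Hence
$|(Lu,v)|\les N\|u\|_{X_\lambda}\|v\|_{X_\lambda}$.
\end{proof}

By \eqref{eq:decay} and Rellich's theorem, $L:H^1\to H^{-1}$ is compact. The
negative spectrum of $H$ is therefore discrete, and
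$P_c\le\one_{(0,\infty)}(H)$. By density, it suffices to estimate
$u=e^{itH}f$ when $f$ is a finite sum
\[
f=\sum_{\lambda\in2^\Z}f_\lambda,\qquad
f_\lambda=\one_{[\lambda^2,4\lambda^2)}(H)f .
\]
Set $u_\lambda=e^{itH}f_\lambda$ and $F_\lambda=Lu_\lambda$. Then $u_\lambda$
is a bounded continuous function of $t$ with values in $H^1$, its Fourier
transform in $t$ is supported in $[\lambda^2,4\lambda^2]$, and
\begin{equation}\label{eq:eqn}
(-i\partial_t-H_0)u_\lambda=F_\lambda .
\end{equation}
The next lemma is an instance of Kato's smoothness criterion \cite{Kato}. We
prove it with a time cutoff, as in \cite{BZ}.

\begin{lemma}\label{lem:kato}
One has
$\|u_\lambda\|_{L^2_tX_\lambda}+\|F_\lambda\|_{L^2_tX_\lambda^*}
\les\|f_\lambda\|_2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a Schwartz function on $\R$ with $\chi(0)=1$ and with
$\hat\chi$ supported in $[-1,1]$, and let $0<\eta<\lambda^2/2$. The Fourier
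transform of $\chi(\eta t)u_\lambda(t)$ is
\[
U(\tau)=\eta^{-1}\hat\chi\big((\tau-H)/\eta\big)f_\lambda .
\]
It vanishes unless $\tau\sim\lambda^2$, and for such $\tau$ the norms of
$X_{\sqrt\tau}$ and $X_\lambda$ are comparable. By the spectral theorem,
\[
\int\|U(\tau)\|_2^2\,d\tau\les\eta^{-1}\|f_\lambda\|_2^2,\qquad
\int\|(H-\tau)U(\tau)\|_2^2\,d\tau\les\eta\|f_\lambda\|_2^2 .
\]
Thus \eqref{eq:stat} with $F=0$ and Cauchy--Schwarz give
$\int\|U(\tau)\|_{X_\lambda}^2\,d\tau\les\|f_\lambda\|_2^2$. Apply
Plancherel's theorem and let $\eta\to0$ to obtain the bound on $u_\lambda$.
The bound on $F_\lambda$ then follows from \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\beta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on
$\frac12\le|\xi|\le4$, and let $P_\lambda$ be the Fourier multiplier with
symbol $\beta(\xi/\lambda)$. We split $u$ according to the distance from the
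paraboloid $\tau=|\xi|^2$:
\[
u=u^{\rm far}+u^{\rm near},\qquad
u^{\rm far}=\sum_\lambda(1-P_\lambda)u_\lambda,\qquad
u^{\rm near}=\sum_\lambda P_\lambda u_\lambda .
\]
Operators acting in $x$ preserve time frequencies. Hence, after any such
operator is applied, terms with different $\lambda$ are orthogonal in
$L^2_{t,x}$.

\smallskip\noindent{\em Step 1: The far part.}
On the space-time Fourier support of $(1-P_\lambda)u_\lambda$ we have
$|\tau-|\xi|^2|\ges\lambda^2+|\xi|^2$. Thus \eqref{eq:eqn} gives
\[
\|\nabla(1-P_\lambda)u_\lambda\|_{L^2_{t,x}}
\les\|(\lambda^2+H_0)^{-\frac12}F_\lambda\|_{L^2_{t,x}}
\le\|F_\lambda\|_{L^2_tX_\lambda^*},
\]
where the last inequality holds by duality, since $\mu\le1$. By
Lemma~\ref{lem:kato} and orthogonality,
\begin{equation}\label{eq:far}
\|\nabla u^{\rm far}\|_{L^2_{t,x}}\les\|f\|_2 .
\end{equation}

\smallskip\noindent{\em Step 2: The smoothing estimates.}
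Let $Z$ be either $\la x\ra^{-\sigma}|\nabla|^{\frac12}$ or
$\la x\ra^{-2\sigma}\la\nabla\ra^{\frac12}$. In view of \eqref{eq:far},
Lemma~\ref{lem:kato} and orthogonality, \eqref{eq:smooth} follows once we
know that
\begin{equation}\label{eq:Z}
\|Zv\|_2\les\|\nabla v\|_2,\qquad \|ZP_\lambda v\|_2\les\|v\|_{X_\lambda}
\qquad(v\in H^1).
\end{equation}
For the first operator, the first bound follows from
$\la x\ra^{-\sigma}\in L^{2n}$ and the Sobolev inequality
$\||\nabla|^{\frac12}v\|_{\frac{2n}{n-1}}\les\|\nabla v\|_2$. For the second
operator, write $\la\nabla\ra^{\frac12}v=v_1+|\nabla|^{\frac12}v_1$ with
$|\hat v_1|\le|\hat v|$, and use Hardy's inequality as well.

Next, let $T$ be convolution with $\lambda^nk(\lambda x)$, where $k$ lies in
a bounded set of Schwartz functions. Since
$\mu(x)\les\la\lambda(x-z)\ra\mu(z)$, Young's inequality yields
\begin{equation}\label{eq:T}
\|Tv\|_{X_\lambda}\les\lambda\|\mu v\|_2,\qquad\text{and dually}\qquad
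\|\mu^{-1}TF\|_2\les\lambda\|F\|_{X_\lambda^*}.
\end{equation}
Now $ZP_\lambda$ has the form $\lambda^{\frac12}\la x\ra^{-\sigma}T$ or
$\la\lambda\ra^{\frac12}\la x\ra^{-2\sigma}T$. By \eqref{eq:hardy} both of
these weights are at most $\mu\nu$. Hence
$\|ZP_\lambda v\|_2\les\|Tv\|_{X_\lambda}\les\|v\|_{X_\lambda}$, which
completes the proof of \eqref{eq:Z}.

\smallskip\noindent{\em Step 3: The Strichartz estimates.}
Choose $T$ as above with $P_\lambda T=P_\lambda$. By \eqref{eq:eqn},
\[
P_\lambda u_\lambda(t)=e^{itH_0}P_\lambda f_\lambda
+i\int_0^te^{i(t-t')H_0}P_\lambda TF_\lambda(t')\,dt' .
\]
For each coordinate $x_j$ we have $\mu(x)\le\mu(x_je_j)$ and
$\int_\R\mu(x_je_j)^2\,dx_j\les\lambda^{-1}$. Cauchy--Schwarz and
\eqref{eq:T} therefore give
\[
\lambda^{-\frac12}\|TF_\lambda\|_{L^1_{x_j}L^2}
\les\lambda^{-1}\|\mu^{-1}TF_\lambda\|_{L^2_{t,x}}
\les\|F_\lambda\|_{L^2_tX_\lambda^*}\les\|f_\lambda\|_2 .
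\]
Here the inner norm on the left is taken in $t$ and the other $n-1$
coordinates. From \eqref{eq:free} and Lemma~\ref{lem:IK} we conclude that
$\|P_\lambda u_\lambda\|_{L^q_tL^p_x}\les\|f_\lambda\|_2$. Since
$2\le p<\infty$ and $q\ge2$, the Littlewood--Paley and Minkowski
inequalities give
\[
\|u^{\rm near}\|_{L^q_tL^p_x}^2
\les\sum_\lambda\|P_\lambda u_\lambda\|_{L^q_tL^p_x}^2\les\|f\|_2^2 .
\]
In particular, $u^{\rm far}=u-u^{\rm near}$ has norm $\les\|f\|_2$ in
$L^\infty_tL^2_x$. The same is true in $L^2_tL_x^{2n/(n-2)}$ by
\eqref{eq:far} and Sobolev's inequality. H\"older's inequality gives the
intermediate exponents.
\end{proof}

\section{The free Carleman estimate}\label{sec:carl}

The potentials play no role in this section. We take $\lambda\ge1$ and a
large parameter $K\ge1$, and we set $M=\lambda+K$. Implicit constants and
those denoted by $C$ depend only on $n$ and $\theta$. Constants $C_K$ may
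also depend on $K$, but never on $\lambda$.

With $r=|x|$, $s=1+r$ and $y=s/K^3$, define
\[
a=s^{-1-\theta},\qquad w=1-(1+y)^{-\theta},\qquad
\varphi=\tfrac32K^3w^{\frac23}.
\]
A prime denotes $d/dr$, and we write
\[
\psi=\varphi'=K^3w^{-\frac13}w'=\theta w^{-\frac13}(1+y)^{-1-\theta}.
\]
The factor $K$ in \eqref{eq:w2} below is what will absorb a large magnetic
potential.

\begin{lemma}\label{lem:weights}
For all $r\ge0$,
\begin{gather}
0<\frac{w'}{w}\le\frac1s,\qquad \frac{|\psi'|}{\psi}\le\frac2s,\qquad
\psi\les Ks^{-\frac13},\label{eq:w1}\\
\big(w(\lambda^2+\psi^2)\big)'\ges KM^2a^2\,\frac w\psi .\label{eq:w2}
\end{gather}
\end{lemma}

\begin{proof}
As a function of $s\ge0$, $w$ is increasing and concave, and it vanishes at
$s=0$. Hence $0<sw'\le w$. Also,
\begin{equation}\label{eq:logpsi}
\frac{\psi'}{\psi}=-\frac{w'}{3w}-\frac{1+\theta}{K^3+s}.
\end{equation}
Since $w\sim\min(y,1)$, we have
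\begin{equation}\label{eq:sizes}
\begin{aligned}
\psi&\sim y^{-\frac13}=Ks^{-\frac13},& w'/w&\sim s^{-1}
 &&\text{if }y\le1,\\
\psi&\sim y^{-1-\theta},& w'/w&\sim K^{-3}y^{-1-\theta}
 &&\text{if }y\ge1.
\end{aligned}
\end{equation}
This proves \eqref{eq:w1}. From \eqref{eq:logpsi} and $\theta<\frac14$,
\[
(w\psi^2)'=\tfrac13w'\psi^2
-2\theta(1+\theta)\,w^{\frac13}(1+y)^{-2-\theta}\,w'
\ge\tfrac13w'\psi^2-\tfrac23w' .
\]
So the left side of \eqref{eq:w2} is at least $\frac13w'(\lambda^2+\psi^2)$,
and it remains to check that
\[
\psi\cdot\frac{w'}w\cdot(\lambda^2+\psi^2)\ges KM^2a^2 .
\]
We use \eqref{eq:sizes}. If $y\le1$, the product is
$\ges Ks^{-\frac13}\cdot s^{-1}\cdot M^2s^{-\frac23}=KM^2s^{-2}$. If
$y\ge1$, it is $\ges K^3a\cdot a\cdot K^{-2}M^2$, because
$y^{-1-\theta}\ge K^3a$ and $M\le2K\lambda$.
\end{proof}

The weights in the Carleman estimate are
\[
\omega=e^{\varphi}(w/\psi)^{\frac12},\qquad m=a\omega\le\omega .
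\]
By \eqref{eq:w1}, \eqref{eq:sizes} and the boundedness of $\varphi$,
\begin{equation}\label{eq:omega}
|\nabla\log\omega|+|\nabla\log m|\les K,\qquad
C_K^{-1}\le\la x\ra^{-\sigma}\omega,\ \la x\ra^{\sigma}m\le C_K .
\end{equation}

\begin{lemma}\label{lem:carl}
There is $K_0=K_0(n,\theta)$ with the following property. If $K\ge K_0$,
$u\in H^2$, and $(H_0-\lambda^2)u=f+g$ with $f,\omega g\in L^2$, then
\[
M^2\|mu\|_2^2\le CK^{-1}\|\omega g\|_2^2+C_K\|u\|_{H^1}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\calD=\partial_r+\frac{n-1}{2r}+\psi$, which is bounded from $H^1$ to
$L^2$ by Hardy's inequality. We claim that
\begin{multline}\label{eq:ibp}
\int e^{2\varphi}\Big[4w\psi|\calD u|^2
+\big(w(\lambda^2+\psi^2)\big)'|u|^2\Big]dx\\
\le2\Re\int e^{2\varphi}w\,\big[(H_0-\lambda^2-\psi')u\big]\,
\overline{\calD u}\,dx .
\end{multline}
Both sides are continuous on $H^2$, so we may take $u\in C_c^\infty$. Regard
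$v=r^{\frac{n-1}2}e^\varphi u$ as a function of $r>0$ with values in
$L^2(S^{n-1})$, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and
inner product of that space. Then $v'=r^{\frac{n-1}2}e^\varphi\calD u$, and
\[
\Phi:=r^{\frac{n-1}2}e^\varphi(H_0-\lambda^2-\psi')u
=-v''+2\psi v'-(\lambda^2+\psi^2)v+r^{-2}\Lambda v,
\]
where $\Lambda=-\Delta_{S^{n-1}}+\frac14(n-1)(n-3)\ge0$. The energy
\[
E(r)=\|v'\|^2+(\lambda^2+\psi^2)\|v\|^2-r^{-2}(\Lambda v,v)
\]
therefore satisfies
\begin{multline*}
(wE)'+2w\Re(\Phi,v')\\
=(w'+4w\psi)\|v'\|^2+\big(w(\lambda^2+\psi^2)\big)'\|v\|^2
-(r^{-2}w)'(\Lambda v,v).
\end{multline*}
Here $w'>0$ and $(r^{-2}w)'<0$ by \eqref{eq:w1}. Moreover, $E$ vanishes for
large $r$, and $r^{-2}(\Lambda v,v)=O(r^{n-1})+(n-3)\,O(r^{n-3})$ tends to
zero as $r\to0$. Hence $\int_0^\infty(wE)'\,dr\le0$, and \eqref{eq:ibp}
follows by integration.

Now substitute the equation. The right side of \eqref{eq:ibp} is at most
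\[
\int4e^{2\varphi}w\psi|\calD u|^2\,dx+\tfrac14\|\omega(g-\psi'u)\|_2^2
+C_K\|u\|_{H^1}\|f\|_2,
\]
and the first term cancels against the left side. By \eqref{eq:w1} we have
$|\psi'|\les Ks^{-\frac43}\le Ma$. Together with \eqref{eq:w2} this gives
\[
KM^2\|mu\|_2^2\le C\|\omega g\|_2^2+CM^2\|mu\|_2^2+C_K\|u\|_{H^1}\|f\|_2 .
\]
For large $K$ the middle term can be absorbed.
\end{proof}

\begin{prop}\label{prop:carl}
Let $K\ge K_0$ and $u\in H^1$. If $(H_0-\lambda^2)u=f+g+\nabla\cdot G$ with
$f,\omega g,\omega G\in L^2$, then
\begin{multline}\label{eq:carl}
\|m\nabla u\|_2^2+M^2\|mu\|_2^2\\
\le CK^{-1}\big(\|\omega g\|_2^2+M^2\|\omega G\|_2^2\big)
+C_K\lambda\|u\|_2\|f\|_2 .
\end{multline}
\end{prop}

\begin{proof}
Let $\calR$ stand for the right side of \eqref{eq:carl}, with constants that
may change from line to line. Pair the equation with $m^2u\in H^1$. Since
$|\nabla m|\les Mm$,
\begin{multline*}
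\|m\nabla u\|_2^2\les\big(M\|mu\|_2+\|mG\|_2\big)
\big(\|m\nabla u\|_2+M\|mu\|_2\big)\\
+\|mg\|_2\|mu\|_2+C_K\|u\|_2\|f\|_2 .
\end{multline*}
As $m\le\omega$ and $M^{-2}\le K^{-1}$, it follows that
\begin{equation}\label{eq:cacc}
\|m\nabla u\|_2^2+M^2\|mu\|_2^2\le CM^2\|mu\|_2^2+\calR .
\end{equation}

Let $J$ be convolution with $h^{-n}\phi(x/h)$, where $\phi\ge0$ is a fixed
smooth function of integral one supported in the unit ball, and
$h=\delta/M$ with $0<\delta\le1$. By \eqref{eq:omega}, the weights $m$ and
$\omega$ vary by at most a factor $C$ on any ball of radius $h$. Writing
$u(x)-u(x-z)$ as an integral of $\nabla u$ along a segment, we obtain
\[
M\|m(u-Ju)\|_2\le C\delta\|m\nabla u\|_2 .
\]
For a small fixed $\delta=\delta(n,\theta)$ we may therefore replace $u$ by
$Ju$ in the first term on the right of \eqref{eq:cacc}. Now $Ju\in H^2$
solves $(H_0-\lambda^2)Ju=Jf+J(g+\nabla\cdot G)$. We have
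$\|Jf\|_2\le\|f\|_2$ and
\[
\|\omega J(g+\nabla\cdot G)\|_2\les\|\omega g\|_2+M\|\omega G\|_2,\qquad
\|Ju\|_{H^1}\les M\|u\|_2 .
\]
Since $M\le2K\lambda$, Lemma~\ref{lem:carl} gives $M^2\|mJu\|_2^2\le\calR$.
\end{proof}

\section{Intermediate and high energies}\label{sec:high}

\begin{prop}\label{prop:high}
Assume \eqref{eq:decay}. For every $\lambda_0>0$, the estimate
\eqref{eq:stat} holds uniformly in $\lambda\ge\lambda_0$.
\end{prop}

\begin{proof}
Suppose first that $\lambda\ge1$. By the Riesz representation theorem in
$X_\lambda$, we can write $F=g_0+\nabla\cdot G_0$ with
\[
\|\la x\ra^\sigma g_0\|_2^2+\lambda^2\|\la x\ra^\sigma G_0\|_2^2
=\lambda\|F\|_{X_\lambda^*}^2 .
\]
Apply Proposition~\ref{prop:carl} with
\[
g=g_0-iA\cdot\nabla u-Vu,\qquad G=G_0-iAu .
\]
Let $Q$ be the left side of \eqref{eq:carl}, which is finite since
$u\in H^1$. By \eqref{eq:decay} we have $\omega(|A|+|V|)\les a\omega=m$
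uniformly in $K$. Using \eqref{eq:omega} and $M\le2K\lambda$ for the terms
with $g_0$ and $G_0$, we find that
\[
Q\le C_1K^{-1}Q+C_K\lambda\big(\|u\|_2\|f\|_2+\|F\|_{X_\lambda^*}^2\big),
\]
where $C_1$ depends on $A$ and $V$ but not on $K$ or $\lambda$. Fix
$K\ge\max(K_0,2C_1)$. Since $\lambda\|u\|_{X_\lambda}^2\le C_KQ$ by
\eqref{eq:omega}, we obtain \eqref{eq:stat}.

If $\lambda_0<1$ and $\lambda\ge\lambda_0$, apply this case to
$u(x/\lambda_0)$. It solves an equation of the same form, with
$\lambda/\lambda_0\ge1$ in place of $\lambda$ and with potentials
$\lambda_0^{-1}A(x/\lambda_0)$ and $\lambda_0^{-2}V(x/\lambda_0)$. These
again satisfy \eqref{eq:decay}, and each norm in \eqref{eq:stat} changes by
a factor bounded in terms of $\lambda_0$.
\end{proof}

\section{Low energies}\label{sec:low}

Proposition~\ref{prop:high} includes the case $L=0$, $\lambda=1$. For
$\lambda\le1$ the dilation $u\mapsto\lambda^{\frac{n-2}2}u(\lambda x)$ is an
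isometry of $X_1$ onto $X_\lambda$. The corresponding dilation
$F\mapsto\lambda^{\frac{n+2}2}F(\lambda x)$ of the data is an isometry of
the duals, and the product $\|u\|_2\|f\|_2$ is unchanged. Hence
\eqref{eq:stat} holds for $H_0$ uniformly in $0<\lambda\le1$. Moving $Lu$ to
the right side of the equation, we find in the setting of
Theorem~\ref{thm:stat} that
\begin{equation}\label{eq:low}
\|u\|_{X_\lambda}^2\les\|u\|_2\|f\|_2+\|F\|_{X_\lambda^*}^2
+\|Lu\|_{X_\lambda^*}^2,\qquad0<\lambda\le1 .
\end{equation}
It remains to remove the last term.

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
If the theorem fails, there are solutions $u_j\in H^1$ of
$(H-\lambda_j^2)u_j=f_j+F_j$ with
\[
\|u_j\|_{X_{\lambda_j}}=1,\qquad
\|u_j\|_2\|f_j\|_2+\|F_j\|_{X_{\lambda_j}^*}\to0 .
\]
Proposition~\ref{prop:high} forces $\lambda_j\to0$. By \eqref{eq:hardy} we
may assume that $\mu_{\lambda_j}u_j$ converges weakly in $\dot H^1$ to some
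$u$. Since $\mu_{\lambda_j}\to1$ in $C^1_{\rm loc}$, also $u_j\to u$ weakly
in $H^1_{\rm loc}$. Note that $F_j\to0$ in $H^{-1}$. If $u\ne0$, then
$\liminf\|u_j\|_2>0$, so $f_j\to0$ in $L^2$ and $Hu=0$. This is excluded by
\eqref{eq:zero}. Thus $u=0$.

Split $L=L_1+L_2$ by restricting $A$ and $V$ to the ball $B=\{|x|<\rho\}$
and to its complement, respectively. By \eqref{eq:L},
$\|L_2u_j\|_{X_{\lambda_j}^*}\les\rho^{\theta-\eps}$. Every term in the form
of $L_1$ has an undifferentiated factor, so Rellich's theorem shows that
$L_1$ is compact from $H^1(B)$ to its dual. Hence $L_1u_j\to0$ in
$H^1(B)^*$. By \eqref{eq:hardy}, the restriction map $X_\lambda\to H^1(B)$
is bounded uniformly in $\lambda\le1$, and therefore
$\|L_1u_j\|_{X_{\lambda_j}^*}\to0$. As $\rho$ is arbitrary and $\theta<\eps$,
we conclude that $\|Lu_j\|_{X_{\lambda_j}^*}\to0$. This contradicts
\eqref{eq:low}.
\end{proof}

Finally, we compare \eqref{eq:zero} with the zero energy assumption of
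\cite{EGS}. Its first formulation there, that the resolvent stays bounded
between weighted $L^2$ spaces near zero, implies (i) below. Its second
formulation gives (ii).

\begin{lemma}\label{lem:zero}
Under \eqref{eq:decay}, each of the following implies \eqref{eq:zero}.
\begin{enumerate}
\item[(i)] For every $\phi\in C_c^\infty$, the functions
$(H-i\eta)^{-1}\phi$ stay bounded in $L^2_{\rm loc}$ as $\eta\to0+$.
\item[(ii)] No nonzero solution $u\in H^1_{\rm loc}$ of $Hu=0$ satisfies
$\la x\ra^\gamma u\in L^2$ for all $\gamma<\frac{n-4}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hardy's inequality and Rellich's theorem, multiplication by
$\la x\ra^{-1-\eps/2}$ is compact from $\dot H^1$ to $L^2$. Thus
$H:\dot H^1\to\dot H^{-1}$ is bounded and symmetric, and $L$ is compact
between these spaces. Let $u\in\dot H^1$ solve $Hu=0$.

Assume (i), and put $v_\eta=(H-i\eta)^{-1}\phi$. For a large enough ball
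$B$, \eqref{eq:decay} and Hardy's inequality give
\[
\Re(\phi,v_\eta)=\|\nabla v_\eta\|_2^2+(Lv_\eta,v_\eta)
\ge\tfrac12\|\nabla v_\eta\|_2^2-C\|v_\eta\|_{L^2(B)}^2 .
\]
So $v_\eta$ stays bounded in $\dot H^1$, and any weak limit point $v$ solves
$Hv=\phi$. Then $(\phi,u)=(v,Hu)=0$. Since $\phi$ is arbitrary, $u=0$.

Assume (ii). For $|\alpha|<\frac{n-2}2$ and $b=\alpha x\la x\ra^{-2}$,
consider
\[
H^{(\alpha)}=\la x\ra^\alpha H\la x\ra^{-\alpha}
=-(\nabla-b)^2+(L-2iA\cdot b)\ :\ \dot H^1\to\dot H^{-1}.
\]
The second summand is compact. The first is invertible by the Lax--Milgram
lemma, since
\[
\Re\big((\nabla-b)v,(\nabla+b)v\big)=\|\nabla v\|_2^2-\|bv\|_2^2
\ge\Big(1-\frac{4\alpha^2}{(n-2)^2}\Big)\|\nabla v\|_2^2 .
\]
Hence $H^{(\alpha)}$ is Fredholm of index zero, and its adjoint is
$H^{(-\alpha)}$. The spaces
$N_\alpha=\{v:\la x\ra^\alpha v\in\dot H^1,\ Hv=0\}$ therefore satisfy
$\dim N_\alpha=\dim N_{-\alpha}<\infty$. For $\alpha\ge0$, Hardy's
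inequality shows that $N_\alpha\subset N_0\subset N_{-\alpha}$, so all three
coincide. It follows that $\la x\ra^{\alpha-1}u\in L^2$ for every
$\alpha<\frac{n-2}2$, and $u=0$ by (ii).
\end{proof}

\section{Appendix: a retarded estimate for the free evolution}

The following bound was used in Step~3 of Section~\ref{sec:setup}. The
reason for it is that a wave moving in one direction from a source on a
hyperplane lies on one side of the hyperplane at later times, and on the
other side at earlier times. A cutoff in time can thus be exchanged for a
cutoff in space.

\begin{lemma}\label{lem:IK}
Let $\beta\in C_c^\infty(\R^n\setminus\{0\})$, let $P_\lambda$ have symbol
$\beta(\xi/\lambda)$, and let $(q,p)$ be as in \eqref{eq:strich}. Then,
uniformly in $\lambda>0$,
\[
\Big\|\int_0^te^{i(t-t')H_0}P_\lambda F(t')\,dt'\Big\|_{L^q_tL^p_x}
\les\lambda^{-\frac12}\sum_{j=1}^n\|F\|_{L^1_{x_j}L^2}.
\]
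\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. By time reversal it suffices to consider
$t>0$ and $F$ supported in positive times. After a finite partition of unity
in $\xi$, and a permutation and reflection of the coordinates, we may assume
that $\xi_1\ge c>0$ on the support of $\beta$. The integral is the
space-time convolution of $F$ with $\one_{t>0}\,k$, where
\[
k(t,x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\beta(\xi)\,d\xi .
\]
Write $x=(x_1,x')$. By Minkowski's inequality and translation invariance in
$x_1$, it is enough to show that
\[
\|(\one_{t>0}\,k)*G\|_{L^q_tL^p_x}\les\|g\|_2
\qquad\text{for } G=\delta_0(x_1)\,g(t,x'),\quad g\in C_c^\infty .
\]

Split $\one_{t>0}\,k=\one_{x_1<0}\,k+k_1$. The first part contributes
$\one_{x_1<0}\,(k*G)$. Here $k*G=e^{itH_0}g_0$ with
$\hat g_0(\xi)=\beta(\xi)\hat g(|\xi|^2,\xi')$. The change of variables
$\xi_1\mapsto|\xi|^2$ gives $\|g_0\|_2\les\|g\|_2$, and \eqref{eq:free}
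applies.

The remainder $k_1$ is supported where $tx_1\ge0$. There
$|x_1+2t\xi_1|\ge2c|t|$ on the support of $\beta$, and consequently
$|x+2t\xi|\ges|t|+|x|$. Integration by parts in $\xi$ yields
$|k_1(t,x)|\les\la t\ra^{-n}\la x_1\ra^{-n}\la x'\ra^{-n}$. Since $p,q\ge2$,
Young's inequality in $x'$ and then in $t$ shows that
$\|k_1*G\|_{L^q_tL^p_x}\les\|g\|_2$.
\end{proof}

\end{document}
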